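\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt, height=650pt]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\uteta}{{\underline{\Theta}}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the smoothness of random self-similar measures\\ and of the existence of interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of B\'ar\'any and Rams: for a self-similar system on the line with independent random translations, a symbolic measure of local dimension uniformly greater than $1$ almost surely projects to a measure with H\"older continuous density. The proof applies Chernoff's bound to the square roots of a martingale of densities. It needs only some power decay of the Fourier transform of the perturbation, so it also covers uniformly distributed perturbations.
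\end{abstract}

\section{Introduction}

Consider an iterated function system (IFS) $\Phi$ consisting of the maps $f_i(x)=\lambda_ix+t_i$, $i=1,\ldots,N$, of the real line, where $0<|\lambda_i|<1$. Its similarity dimension is the number $s$ for which
\[
\sum_{i=1}^N|\lambda_i|^s=1.
\]
The points of the attractor $\Lambda$ are coded by the sequences $\omega=(\omega_0,\omega_1,\ldots)\in\Omega=\{1,\ldots,N\}^{\mathbb N}$. We write $\omega^n=(\omega_0,\ldots,\omega_{n-1})$, and $\Omega^*$ stands for the set of finite words, including the empty one. For a word $u$ of length $|u|=n$ put
\[
[u]=\{\omega\in\Omega:\omega^n=u\},\qquad \lambda_u=\lambda_{u_0}\cdots\lambda_{u_{n-1}},
\]
with $\lambda_\emptyset=1$. Finally, let $\lambda_-=\min_i|\lambda_i|$ and $\lambda_+=\max_i|\lambda_i|$.

Hutchinson \cite{Hutchinson} proved that $\Lambda$ has Hausdorff dimension $s$ under the open set condition, and Hochman \cite{Hochman} obtained the value $\min\{1,s\}$ under exponential separation. For $s>1$, the work of Saglietti, Shmerkin and Solomyak \cite{SSS} gives positive Lebesgue measure for typical parameters. Interior points are harder to find. In the plane, a self-similar set of positive measure may have none, as shown by Cs\"ornyei, Jordan, Pollicott, Preiss and Solomyak \cite{CsJPPS}. The corresponding question on the line is one of the motivations for the following random model.

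Let $\Theta$ be a bounded real random variable whose characteristic function $\widehat\Theta(\xi)=\E e^{\ii\xi\Theta}$ satisfies
\begin{equation}\label{eq:fourier}
|\widehat\Theta(\xi)|\leq C_0(1+|\xi|)^{-M}\quad\text{for all }\xi\in\R,
\end{equation}
with some $C_0,M>0$. Take a family $\uteta=(\Theta_u)_{u\in\Omega^*}$ of independent copies of $\Theta$. For a Borel measure $\mu$ on $\Omega$, define
\[
\Pi_\uteta(\omega)=\sum_{j=0}^\infty\lambda_{\omega^j}(t_{\omega_j}+\Theta_{\omega^j}),\qquad
\Lambda_\uteta=\Pi_\uteta(\Omega),\qquad \nu_\uteta=(\Pi_\uteta)_*\mu.
\]

Perturbations of this kind were introduced by Jordan, Pollicott and Simon \cite{JPS}, who studied dimension and absolute continuity. Dekking, Simon, Sz\'ekely and Szekeres \cite{DSSS} used multi-type branching processes to find interior points when $s>1$. (In these two papers the maps applied at one vertex may receive different random translations.) B\'ar\'any and Rams \cite{BR} then showed that $\nu_\uteta$ has a H\"older continuous density, assuming that
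\begin{equation}\label{eq:mass}
\mu([u])\leq K|\lambda_u|^{s'}\quad\text{for all }u\in\Omega^*,
\end{equation}
with some $K>0$ and $s'>1$, and that $M\geq s'$. We reprove their theorem, and the restriction on $M$ disappears in the process.

\begin{theorem}\label{thm:main}
Suppose that $\mu$ satisfies \eqref{eq:mass} with some $s'>1$, and that the bounded random variable $\Theta$ satisfies \eqref{eq:fourier} with some $M>0$. Then, almost surely, $\nu_\uteta$ is absolutely continuous and its density is H\"older continuous.
\end{theorem}

As in \cite{BR}, the existence of interior points follows at once.

\begin{corollary}\label{cor}
If $s>1$ and the bounded random variable $\Theta$ satisfies \eqref{eq:fourier} with some $M>0$, then almost surely $\Lambda_\uteta$ has non-empty interior.
\end{corollary}

We comment briefly on the hypotheses. For $\mu\neq0$, condition \eqref{eq:mass} forces $s\geq s'>1$, so there is no need to assume $s>1$ in the theorem. The uniform distribution on an interval, which is excluded in \cite{BR}, satisfies \eqref{eq:fourier} with $M=1$. Like the statement in \cite{BR}, ours does not specify the H\"older exponent. The proof gives an explicit non-random one, which we have not tried to optimise.

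The proof in \cite{BR} starts from the $L^2$ density supplied by \cite{JPS} and represents it by Carleson's theorem. It then estimates moments of arbitrarily high order by summing over configurations of paths in the tree, and concludes with Kolmogorov's continuity theorem and a joint measurability argument. None of these steps is needed here. We reveal the perturbations level by level and consider the density $g_n$ of the conditional expectation of $\nu_\uteta$ given the first $n$ levels. Under this conditioning, $g_{n+1}(x)$ is a sum of independent, non-negative, exponentially small terms with mean $g_n(x)$. This makes $\sqrt{g_n}$ converge uniformly at an exponential rate, and the theorem follows.

The general scheme, a martingale of densities controlled by large deviations on finer and finer grids, is borrowed from Peres and Rams \cite{PR}. They applied it to projections of fractal percolation and credit a similar approach to Falconer and Grimmett \cite{FG}. Shmerkin and Suomala \cite{SS} developed it into a general theory of spatially independent martingales. We use no result from these papers. What we add is the application to the present model and the passage to square roots. The fluctuations of $g_{n+1}-g_n$ grow with $g_n$, which in \cite{PR} requires a separate argument bounding the growth of the densities. For $\sqrt{g_{n+1}}-\sqrt{g_n}$ there is a tail bound that does not involve $g_n$ at all.

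\section{Main tools}

For a finite Borel measure $m$ on $\R$ we write $\widehat m(\xi)=\int e^{\ii\xi x}\,dm(x)$. We use Fourier inversion only in its elementary form. If $(1+|\xi|)\widehat m(\xi)$ is integrable, then $m$ has the $C^1$ density $h(x)=\frac1{2\pi}\int e^{-\ii\xi x}\widehat m(\xi)\,d\xi$, and so
\begin{equation}\label{eq:inversion}
0\leq h\leq\int|\widehat m(\xi)|\,d\xi,\qquad |h'|\leq\int|\xi|\,|\widehat m(\xi)|\,d\xi.
\end{equation}

The other tool is Chernoff's bound, in a square-root form which for binomial variables goes back to Okamoto \cite{Okamoto}. We include the proof.

\begin{lemma}\label{lem:chernoff}
Let $S$ be a finite sum of independent random variables with values in $[0,b]$. Then for every $t>0$
\[
\P\left(\big|\sqrt S-\sqrt{\E S}\big|>t\right)\leq2e^{-t^2/b}.
\]
\end{lemma}

\begin{proof}
We may assume that $b=1$ and that $r=\sqrt{\E S}$ is positive. By convexity, $e^{\theta y}\leq1+(e^\theta-1)y$ for $y\in[0,1]$ and $\theta\in\R$, hence $\E e^{\theta S}\leq\exp((e^\theta-1)r^2)$. Given $a>0$, take $\theta=\log(a/r)$. Since $\theta\geq1-r/a$, Markov's inequality gives
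\[
\P(\theta S\geq\theta a^2)\leq\exp\big(ar-r^2-\theta a^2\big)\leq e^{-(a-r)^2}.
\]
The choice $a=r+t$ bounds the upper tail. The choice $a=r-t$ bounds the lower tail if $t<r$, and otherwise that tail is empty.
\end{proof}

\section{Construction of the H\"older density}

Below, $C$ denotes positive non-random constants that depend only on $\Phi$, $\mu$ and the law of $\Theta$. For a word $u$ of length $n$, let
\[
x_u=\sum_{j<n}\lambda_{u^j}(t_{u_j}+\Theta_{u^j}),\qquad\text{so that}\qquad x_{ui}=x_u+\lambda_u(t_i+\Theta_u).
\]
Since $\Theta$ is bounded, there is a non-random $R>0$ such that $|x_u|\leq R$ and $|\Pi_\uteta(\omega)-x_u|\leq R|\lambda_u|$ for all $u$ and all $\omega\in[u]$. Define a \emph{non-random} measure on $\R$ by
\[
m_u(A)=\int_{[u]}\P\big(\Pi_\uteta(\omega)-x_u\in A\big)\,d\mu(\omega).
\]
It has total mass $\mu([u])$ and is supported in $[-R|\lambda_u|,R|\lambda_u|]$.

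\begin{lemma}\label{lem:h}
The measure $m_u$ has a $C^1$ density $h_u$, which satisfies
\begin{equation}\label{eq:bounds}
0\leq h_u\leq C\,\frac{\mu([u])}{|\lambda_u|},\qquad |h_u'|\leq C\,\frac{\mu([u])}{|\lambda_u|^2},
\end{equation}
and, for every $x\in\R$,
\begin{equation}\label{eq:recursion}
h_u(x)=\E\sum_{i=1}^Nh_{ui}\big(x-\lambda_u(t_i+\Theta_u)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k\geq3/M$ and let $n=|u|$. For $\omega\in[u]$, the difference $\Pi_\uteta(\omega)-x_u$ is the sum of the independent terms $\lambda_{\omega^j}(t_{\omega_j}+\Theta_{\omega^j})$, $j\geq n$. In the first $k$ of them $|\lambda_{\omega^j}|\geq\lambda_-^k|\lambda_u|$, so by \eqref{eq:fourier}
\[
|\widehat m_u(\xi)|\leq\int_{[u]}\prod_{j=n}^{n+k-1}\big|\widehat\Theta(\lambda_{\omega^j}\xi)\big|\,d\mu(\omega)\leq C\mu([u])\,(1+|\lambda_u\xi|)^{-3}.
\]
Now \eqref{eq:inversion} gives \eqref{eq:bounds}.

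For $\omega\in[ui]$, the difference $\Pi_\uteta(\omega)-x_u$ is the sum of the independent variables $\lambda_u(t_i+\Theta_u)$ and $\Pi_\uteta(\omega)-x_{ui}$. Hence both sides of \eqref{eq:recursion} are densities of $m_u$. Both are continuous, so they agree everywhere.
\end{proof}

Our approximations to the density of $\nu_\uteta$ are the random functions
\[
g_n(x)=\sum_{|u|=n}h_u(x-x_u).
\]
They are non-negative and vanish outside $I=[-2R,2R]$.

\begin{proposition}\label{prop:main}
Almost surely, $g_n$ converges uniformly to a H\"older continuous function $g$.
\end{proposition}

\begin{proof}
Put $\psi_n=\sqrt{g_n}$, and let $q=\lambda_+^{(s'-1)/3}<1$ and $\delta=(q\lambda_-)^2$. By \eqref{eq:bounds} we have $|g_n'|\leq C\lambda_-^{-2n}$. Since $|\sqrt a-\sqrt b|\leq\sqrt{|a-b|}$, it follows that
\begin{equation}\label{eq:modulus}
|\psi_n(x)-\psi_n(y)|\leq Cq^n\quad\text{whenever }|x-y|\leq\delta^n.
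\end{equation}

Fix $x$ and $n$, and condition on $\{\Theta_v:|v|<n\}$. This determines the points $x_u$ with $|u|=n$, and hence $g_n$. We have
\[
g_{n+1}(x)=\sum_{|u|=n}Y_u,\qquad Y_u=\sum_{i=1}^Nh_{ui}\big(x-x_u-\lambda_u(t_i+\Theta_u)\big).
\]
Under the conditioning, $Y_u$ is a function of $\Theta_u$ alone, so the $Y_u$ are independent. By \eqref{eq:recursion}, their sum has mean $g_n(x)$. By \eqref{eq:bounds} and \eqref{eq:mass}, $0\leq Y_u\leq C|\lambda_u|^{s'-1}\leq Cq^{3n}$. Thus Lemma~\ref{lem:chernoff} yields
\begin{equation}\label{eq:tail}
\P\big(|\psi_{n+1}(x)-\psi_n(x)|>q^n\big)\leq2\exp(-q^{-n}/C).
\end{equation}
The bound is non-random, so it also holds without the conditioning.

The grid $I\cap\delta^{n+1}\mathbb Z$ has at most $C\delta^{-n}$ points, and $\sum_n\delta^{-n}\exp(-q^{-n}/C)<\infty$. By \eqref{eq:tail} and the Borel--Cantelli lemma, almost surely $|\psi_{n+1}-\psi_n|\leq q^n$ on this grid for all large $n$. Every point of $I$ is within $\delta^{n+1}$ of the grid, so \eqref{eq:modulus}, applied to $\psi_n$ and $\psi_{n+1}$, gives $\|\psi_{n+1}-\psi_n\|_\infty\leq Cq^n$ for all large $n$. Therefore $\psi_n$ converges uniformly to a bounded function $\psi$, and there is a finite random $L$ such that $\|\psi-\psi_n\|_\infty\leq Lq^n$ for all $n\geq0$.

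Define $\alpha>0$ by $\delta^\alpha=q$. If $\delta^{n+1}<|x-y|\leq\delta^n$ with $n\geq0$, then by \eqref{eq:modulus}
\[
|\psi(x)-\psi(y)|\leq(C+2L)q^n\leq(C+2L)q^{-1}|x-y|^\alpha.
\]
As $\psi$ is bounded, $g=\psi^2$ is also $\alpha$-H\"older, and $g_n\to g$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realisation for which the conclusion of Proposition~\ref{prop:main} holds, and let $\varphi$ be a compactly supported $1$-Lipschitz function. Both $\int\varphi(x)h_u(x-x_u)\,dx$ and $\int_{[u]}\varphi\circ\Pi_\uteta\,d\mu$ differ from $\mu([u])\varphi(x_u)$ by at most $R|\lambda_u|\mu([u])$. Summing over $|u|=n$, we obtain
\[
\left|\int\varphi g_n\,dx-\int\varphi\,d\nu_\uteta\right|\leq2R\lambda_+^n\mu(\Omega).
\]
Letting $n\to\infty$ shows that $\int\varphi\,d\nu_\uteta=\int\varphi g\,dx$ for all such $\varphi$. Hence $g$ is the density of $\nu_\uteta$.
\end{proof}

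\begin{proof}[Proof of Corollary~\ref{cor}]
The probability measure given by $\mu([u])=|\lambda_u|^s$ satisfies \eqref{eq:mass} with $s'=s$. For the resulting density $g$, the set $\{g>0\}$ is open and non-empty. It lies in the support of $\nu_\uteta$, and so in the compact set $\Lambda_\uteta$.
\end{proof}

\begin{remark}
The argument is not tied to the line. Replace the $\lambda_i$ by invertible $d\times d$ matrices $A_i$ of norm less than $1$, let $\Theta$ be a bounded random vector satisfying \eqref{eq:fourier} on $\R^d$, and assume that $\mu([u])\leq K|\det A_u|^{s'}$ with $s'>1$. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest of the singular values of the $A_i$. With $k\geq(d+2)/M$, the proof of Lemma~\ref{lem:h} gives $|\widehat m_u(\xi)|\leq C\mu([u])(1+|A_u^T\xi|)^{-d-2}$. Hence, for $|u|=n$,
\[
h_u\leq C\mu([u])/|\det A_u|\leq Cq^{3n},\qquad|\nabla h_u|\leq C\mu([u])\lambda_-^{-(d+1)n}.
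\]
The rest of the proof goes through with $\delta=q^2\lambda_-^{d+1}$ and grids of at most $C\delta^{-dn}$ points in a cube. So the density is again almost surely H\"older continuous. If $\sum_i|\det A_i|>1$, we can take $\mu([u])=|\det A_u|^{s'}$, where $\sum_i|\det A_i|^{s'}=1$, and conclude that the random self-affine set almost surely has interior points.
\end{remark}

\end{document}
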